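\documentclass[journal,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\Line}{\mathsf{Line}}
\newcommand{\Join}{\mathsf{Join}}
\newcommand{\Int}[2]{[#1:#2]}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\round}[1]{\lfloor #1\rceil}
\newenvironment{algo}
  {\begin{minipage}{0.92\textwidth}\hrule\vspace{1ex}}
  {\vspace{1ex}\hrule\end{minipage}}

\begin{document}
\title{Explicit Arithmetic Codes Correcting\\
       an Almost Linear Number of Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit $AN$ codes of length~$n$ are constructed, in every radix,
whose rate approaches~$1$ and which correct
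$n/(\log n)^{O(\log\log\log n)}$ worst-case arithmetic errors in
deterministic polynomial time. When the radix is at least
$2^{n^\gamma}$ for a fixed $\gamma>0$, the construction yields
asymptotically good codes at any rate below~$1$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let an adder operate on integers written with~$n$ digits in radix
$r\ge2$. A fault in stage~$j$ of the adder shifts the result by
$e\,r^j$, where $0<|e|<r$. Because of carries, one such fault can alter
every digit from position~$j$ onward, so the Hamming metric is a poor
measure of the damage. Instead, when the correct result is~$c$ and the
adder returns $y=c+E$, the number of errors is taken to be the
\emph{arithmetic weight} of~$E$: the least number of nonzero terms in
an expansion
\begin{equation}
\label{eq:expansion}
E=\sum_{j\ge0}e_jr^j\;,\qquad e_j\in\Z\;,\quad |e_j|<r\;.
\end{equation}

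The classical protection against such errors is an \emph{$AN$ code}
\cite{Diamond}, \cite{Brown}. One fixes a positive integer~$A$, the
\emph{generator}, and multiplies every operand by~$A$. Sums of
codewords are again multiples of~$A$, so the computation is carried out
directly on the encoded data, and the \emph{syndrome}
$y\bmod A=E\bmod A$ depends only on the error. The redundancy of the
code is $\log_rA$ and its rate is $1-(\log_rA)/n$.

\begin{example}
\label{ex:brown}
Take $r=2$, $n=9$, and $A=19$. Adding~$1$ to the codeword
$95=(001011111)_2$ gives $96=(001100000)_2$, so a single error has
flipped six bits. Since~$2$ is a primitive root modulo~$19$, the
eighteen integers $\pm2^j$, $0\le j<9$, have distinct nonzero
syndromes. Hence any single error can be corrected.\qed
\end{example}

Good generators exist for many errors as well. The number of nonzero
integers of absolute value below~$r^n$ and of weight at most~$2t$ is
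bounded by $V=\sum_{i\le2t}\binom{n+1}{i}(2r-2)^i$, and each has at
most $n\log_2r$ prime factors. One of the first
$\lfloor Vn\log_2r\rfloor+1$ primes therefore divides none of them.
This allows~$t$ to grow linearly with~$n$ at any fixed rate below~$1$,
but both the search for the generator and the decoding then take
exponential time. (See~\cite{Kabatianskii} for bounds on arithmetic
codes, and~\cite{Miltersen} for a non-explicit multiplier that gives a
good code in the Hamming metric.)

The long-standing problem is to find \emph{explicit} generators of
high rate that correct many errors efficiently, as BCH codes and
Justesen codes~\cite{Justesen} do in the Hamming metric; for
background see~\cite{MG} and~\cite[Ch.~10]{vanLint}. The
Mandelbaum--Barrows codes and their nonbinary versions
\cite{Mandelbaum}, \cite{Boyarinov} have distance linear in~$n$, but
they carry only $O(\log n)$ information digits. Codes of higher rate,
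built from factors of numbers of the form $2^b-1$, were studied by
Chien, Hong, and Preparata~\cite{CHP} and by Chen, Chien, and
Liu~\cite{CCL}. We know of no earlier explicit family, of fixed radix
and with rate bounded away from zero, whose minimum distance has been
shown to grow faster than~$\sqrt n$, even when decoding is disregarded.

In this work, we give explicit generators of rate approaching~$1$ that
correct
\[
\frac{n}{(\log n)^{O(\log\log\log n)}}=n^{1-o(1)}
\]
errors, in any radix. Each generator is a product of powers of
$O(\log\log n)$ numbers of the form $r^b-1$, and the decoder is
deterministic and runs in time polynomial in $n\log r$. Thus, explicit
and efficiently decodable $AN$ codes attain the best possible exponent
of~$n$. For a fixed radix the fraction of correctable errors still
tends to zero, so we do not obtain asymptotically good binary codes.
We do obtain asymptotically good codes once $\log r\ge n^\gamma$, for
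any fixed $\gamma>0$.

Our decoders work with the fractional parts of the numbers $E/R^p$,
where~$R$ is a power of~$r$. Unlike the digits of~$E$, these depend
additively on~$E$, and most of them are tiny when~$E$ has low weight.
Section~\ref{sec:definitions} sets up this point of view. In
Section~\ref{sec:powersums}, we show that a syndrome modulo a power of
$R^M-1$ reveals power sums of the fractional parts, modulo~$1$, and we
decode such power sums by lattice reduction. This succeeds only
when~$R$ is very large compared with the number of terms in the sums.
Section~\ref{sec:anyradix} removes that restriction by a recursion in
which each level roughly squares $\log R$.

\section{Definitions}
\label{sec:definitions}

We write $\Int ab$ for the set $\{a,a+1,\ldots,b\}$, and logarithms
without a base are to base~$2$. For a real~$\xi$, let
$\round\xi=\lfloor\xi+1/2\rfloor$, and let $\|\xi\|$ be the distance
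from~$\xi$ to the nearest integer. Note that
$\|\xi+\xi'\|\le\|\xi\|+\|\xi'\|$ and that $\|a\xi\|\le|a|\,\|\xi\|$
for $a\in\Z$. For $F\in\Z[z]$, we denote by~$|F|$ the sum of the
absolute values of its coefficients; then $|FG|\le|F|\,|G|$.

The arithmetic weight of an integer~$x$ in radix~$R$ is denoted
by $\wt_R(x)$. A generator~$A$ is said to \emph{correct~$t$ errors at
length~$n$} (in radix~$r$) if there is a decoding mapping~$\Dec$ such
that
\[
\Dec(E\bmod A)=E
\qquad\textrm{whenever}\qquad
|E|<r^n\quad\textrm{and}\quad\wt_r(E)\le t\;.
\]
The respective code consists of the multiples of~$A$ in
$\Int0{r^n-1}$, and a received word~$y$ is decoded into
$y-\Dec(y\bmod A)$. The minimum distance of the code is the least
weight of a difference of two distinct codewords. Throughout,
``efficient'' means deterministic and running in time polynomial in
$n\log r$.

The three propositions of this section are elementary, and their
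proofs are deferred to Appendix~\ref{sec:proofs}.

\begin{proposition}
\label{prop:distance}
If~$A$ corrects~$t$ errors at length $n+1$, then the code of
length~$n$ generated by~$A$ has minimum distance at least $2t+1$.
If~$A$ corrects $t\le n/2$ errors at length~$n$, then $\log_rA\ge2t$.
\end{proposition}

Given a radix~$R$ and an integer~$x$, we call a position $p\ge1$
\emph{active} if $\|x/R^p\|>R^{-2}$.

\begin{proposition}
\label{prop:active}
The number of active positions is at most $2\,\wt_R(x)$.
\end{proposition}

We will also need to pass from approximate fractional parts back to an
integer. For rational numbers $\psi_1,\ldots,\psi_{J-1}$, set
$\psi_0=\psi_J=0$ and define
\[
\Join_R(\psi_1,\ldots,\psi_{J-1})
=\sum_{p=0}^{J-1}\round{R\psi_{p+1}-\psi_p}\,R^p\;.
\]
The next result says that a wrong argument of $\Join_R$ does only local
damage.

\begin{proposition}
\label{prop:join}
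Let $R\ge3$ and let~$X$ be an integer with $|X|\le R^{J-1}/4$. Call
$p\in\Int1{J-1}$ \emph{inaccurate} if $\|\psi_p-X/R^p\|>1/(4R)$. Then
\[
X-\Join_R(\psi_1,\ldots,\psi_{J-1})=\sum_{p=0}^{J-1}c_pR^p\;,
\]
where the $c_p$ are integers with $|c_p|<R$, and $c_p=0$ unless~$p$ or
$p+1$ is inaccurate.
\end{proposition}

\section{Decoding power sums modulo 1}
\label{sec:powersums}

In this section and in Subsection~\ref{sec:step}, $K$ and~$\tau$ are
integers such that
\begin{equation}
\label{eq:Ktau}
K\ge4\;,\qquad\tau\ge1\;,\qquad2\tau+1\le K\;,
\end{equation}
and we use the abbreviations
\[
\Delta=(K-1)!\qquad\textrm{and}\qquad\Gamma=K^{6K}\;.
\]
We adopt the convention $0^0=1$.

\subsection{From syndromes to power sums}
\label{sec:syndromes}

For $M\ge1$ and $j\in\Int1M$, the \emph{$M$-line} starting at~$j$ is
the list of positions
\[
j+\ell M\;,\qquad\ell\in\Int0{K-1}\;.
\]
The $M$-lines partition $\Int1{MK}$.

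The remainder of a polynomial modulo a power of $z-1$ determines the
first few power sums $\sum_\ell\ell^ie_\ell$ of its
coefficients~$e_\ell$ (see, for instance, \cite{RS}). We use an
arithmetic counterpart of this fact. Let $Z=R^M$ and let
$\gamma_i=\sum_{\ell\ge0}\ell^iZ^{-\ell-1}$. We have
$\ell^i=\sum_{k=0}^ik!\,S(i,k)\binom\ell k$, where $S(i,k)$ are the
Stirling numbers of the second kind, and
$\sum_{\ell\ge0}\binom\ell kZ^{-\ell-1}=(Z-1)^{-k-1}$. Therefore
\begin{equation}
\label{eq:gamma}
\gamma_i=\sum_{k=0}^i\frac{k!\,S(i,k)}{(Z-1)^{k+1}}\;.
\end{equation}
Given $\sigma=x\bmod(R^M-1)^{2\tau+1}$, we can thus compute the
rational numbers
\begin{equation}
\label{eq:s}
s_i(M,j)=\sigma R^{M-j}\gamma_i\;,\qquad
i\in\Int0{2\tau}\;,\quad j\in\Int1M\;.
\end{equation}

\begin{proposition}
\label{prop:syndrome}
If $R\ge6$ and $|x|\le R^{MK-2}$, then
\[
\Bigl\|s_i(M,j)-\sum_{\ell=0}^{K-1}\ell^i\,\frac{x}{R^{j+\ell M}}\Bigr\|
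\le K^KR^{-2}\;.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:gamma}, $(x-\sigma)\gamma_i$ is an integer. Since
$j\le M$, it follows that
\[
s_i(M,j)\equiv xR^{M-j}\gamma_i
=\sum_{\ell\ge0}\ell^i\,\frac{x}{R^{j+\ell M}}\pmod1\;.
\]
For $\ell=K+u$ with $u\ge0$, we have
$\ell^i\le(K+u)^{K-1}\le K^{K-1}e^u$ and
$|x|/R^{j+\ell M}\le R^{-2}6^{-u}$. As $e/6<1/2$, the terms with
$\ell\ge K$ contribute at most $2K^{K-1}R^{-2}$ in absolute value.
\end{proof}

\subsection{Decoding one line}
\label{sec:line}

We are led to the following problem. We are given rational numbers
$s_0,\ldots,s_{2\tau}$ and $\eta>0$, and there are unknown reals
$\xi_0,\ldots,\xi_{K-1}$ that satisfy two conditions.
\begin{itemize}
\item[(i)]
There is a set $S\subseteq\Int0{K-1}$ of size at most~$\tau$ such that
$\|\xi_\ell\|\le\eta$ for every $\ell\notin S$.
\item[(ii)]
$\bigl\|s_i-\sum_{\ell=0}^{K-1}\ell^i\xi_\ell\bigr\|\le K^K\eta$ for
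every $i\in\Int0{2\tau}$.
\end{itemize}
This is syndrome decoding of a Reed--Solomon code over the circle
group, with small noise added everywhere. The unknowns are not
determined modulo~$1$, even in the absence of noise.

\begin{example}
\label{ex:torsion}
For $K=4$, the vectors $(\frac12\;0\;0\;0)$ and $(0\;0\;\frac12\;0)$
both have the power sums $\frac12,0,0,\ldots$ modulo~$1$.\qed
\end{example}

We therefore aim at the multiples $\Delta^2\xi_\ell$. As in the methods
of Prony and Peterson~\cite{Peterson}, we look for a locator
polynomial, here one with small integer coefficients. The factorial
clears the denominators of Lagrange interpolation, a device familiar
from threshold cryptography~\cite{Shoup}. The polynomial is found by
lattice reduction~\cite{LLL}, which has been applied before to Chinese
remaindering with errors~\cite{GRS} and to interpolation from noisy
residues \cite{BV}, \cite{KS}. The precise result that we use is due to
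Babai~\cite{Babai}: given a basis of a full-rank lattice
$\Lambda\subset\Q^d$ and a vector $b\in\Q^d$, one can find in
deterministic polynomial time a vector in the coset $b+\Lambda$ whose
Euclidean norm is at most $2^{d/2}$ times the least norm in that coset.

For $F=\sum_iF_iz^i\in\Z[z]$ of degree at most~$2\tau$, write
$\ev F=\sum_iF_is_i$. The decoder is shown in Figure~\ref{fig:line}.
The vector~\eqref{eq:coset} there is an affine function of
$(U_0,\ldots,U_{\tau-1},v_0,\ldots,v_{\tau-1})\in\Z^{2\tau}$, whose
linear part is block triangular with diagonal blocks $\varepsilon I$
and~$-I$. Hence these vectors do form a coset of a full-rank lattice
in~$\Q^{2\tau}$, and the decoder runs in polynomial time on every
input.

\begin{figure}[hbt]
\centering
\begin{algo}
\textbf{Input:} rational numbers $s_0,\ldots,s_{2\tau}$ and $\eta>0$.

\textbf{Output:} rational numbers $\zeta_0,\ldots,\zeta_{K-1}$.

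\medskip
Let $\varepsilon\leftarrow2K^K\eta$. For each $\ell\in\Int0{K-1}$:
\begin{enumerate}
\item
For $U=\sum_{i<\tau}U_iz^i\in\Z[z]$ and $v\in\Z^\tau$, put
$P=\Delta+(z-\ell)U$ and consider the vector
\begin{equation}
\label{eq:coset}
\Bigl(\,(\varepsilon U_i)_{i=0}^{\tau-1}\;\Bigm|\;
\bigl(\ev{z^i(z-\ell)P}-v_i\bigr)_{i=0}^{\tau-1}\,\Bigr)\;.
\end{equation}
\item
By Babai's algorithm, find $(U,v)$ for which the norm
of~\eqref{eq:coset} is within a factor~$2^\tau$ of the minimum.
\item
Let $\zeta_\ell\leftarrow\Delta\ev P$, for the respective~$P$.
\end{enumerate}
\end{algo}
\caption{The mapping
$\Line:\bigl((s_i)_i,\eta\bigr)\mapsto(\zeta_\ell)_\ell$.}
\label{fig:line}
\end{figure}

\begin{proposition}
\label{prop:line}
Under conditions (i)--(ii), the output of $\Line$ satisfies
\[
\|\zeta_\ell-\Delta^2\xi_\ell\|\le\Gamma\eta\;,\qquad
\ell\in\Int0{K-1}\;.
\]
\end{proposition}

\begin{proof}
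Let $F\in\Z[z]$ have degree at most~$2\tau$. Then
$|F(a)|\le K^{K-1}|F|$ for all $a\in\Int0{K-1}$, and so (i) and~(ii)
give
\begin{equation}
\label{eq:evaluation}
\Bigl\|\ev F-\sum_{a\in S}F(a)\xi_a\Bigr\|
\le K^K\eta|F|+K\cdot K^{K-1}\eta|F|=\varepsilon|F|\;.
\end{equation}

Fix~$\ell$. We first exhibit a short vector in the coset. Let
\[
P^*(z)=\Delta\prod_{a\in S\setminus\{\ell\}}\frac{z-a}{\ell-a}\;.
\]
The product of the denominators divides $\ell!\,(K-1-\ell)!$, which
divides~$\Delta$. Thus~$P^*$ has integer coefficients, its degree is at
most~$\tau$, and $|P^*|\le\Delta K^\tau$. As $P^*(\ell)=\Delta$, we can
write $P^*=\Delta+(z-\ell)U^*$, where $U^*\in\Z[z]$ has degree less
than~$\tau$. For $i\le\tau$ we have
$|(z^i-\ell^i)/(z-\ell)|\le(1+\ell)^i\le K^\tau$, whence
$|U^*|\le K^\tau|P^*|$. By~\eqref{eq:Ktau}, it follows that
\[
\Delta\;,\;|P^*|\;,\;|U^*|\;\le\;H\;,
\qquad\textrm{where}\quad H=K^{2K-2}\;.
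\]
The polynomial $(z-\ell)P^*$ vanishes on~$S$.
By~\eqref{eq:evaluation}, we get
$\|\ev{z^i(z-\ell)P^*}\|\le\varepsilon KH$ for all $i<\tau$. Hence, for
$U=U^*$ and a suitable~$v$, the vector~\eqref{eq:coset} has norm at
most $\varepsilon H(1+\tau K)\le\varepsilon K^2H$.

Now let~$U$ and~$P$ be the polynomials found by the algorithm. Every
entry of their vector has absolute value at most
$\mu=2^\tau\varepsilon K^2H$. Therefore
\begin{equation}
\label{eq:found}
\|\ev{z^i(z-\ell)P}\|\le\mu\quad(i<\tau)
\qquad\textrm{and}\qquad
|P|\le\Delta+K\tau\mu/\varepsilon\le K^2\mu/\varepsilon\;.
\end{equation}
We estimate $\ev{P^*P}$ in two ways. From the identity
$P^*P=\Delta P+U^*\cdot(z-\ell)P$ and from~\eqref{eq:found},
\[
\|\ev{P^*P}-\zeta_\ell\|\le|U^*|\,\mu\le H\mu\;.
\]
On the other hand, by~\eqref{eq:evaluation} and~\eqref{eq:found},
\[
\Bigl\|\ev{P^*P}-\sum_{a\in S}P^*(a)P(a)\xi_a\Bigr\|\le HK^2\mu\;.
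\]
If $\ell\in S$, the last sum equals $\Delta^2\xi_\ell$. Otherwise the
sum is zero, while $\|\Delta^2\xi_\ell\|\le\Delta^2\eta$. In both
cases,
\[
\|\zeta_\ell-\Delta^2\xi_\ell\|
\le2HK^2\mu+\Delta^2\eta
=\bigl(2^{\tau+2}K^{5K}+\Delta^2\bigr)\eta
\le K^{6K}\eta\;,
\]
where the last step uses $2^{\tau+2}+1\le K^K$.
\end{proof}

\subsection{Coding scheme for very large radices}
\label{sec:largeradix}

When~$r$ is large enough, a single line covers the whole word.

\begin{proposition}
\label{prop:largeradix}
Let $K=n+3$, and suppose that $t\ge1$, $4t+1\le K$, and $r\ge K^{7K}$.
Then $A=(r-1)^{4t+1}$ efficiently corrects~$t$ errors at length~$n$.
\end{proposition}

\begin{proof}
Take $R=r$, $M=1$, $\tau=2t$, $\eta=r^{-2}$, and
$\xi_\ell=E/r^{1+\ell}$. By Propositions~\ref{prop:active}
and~\ref{prop:syndrome}, conditions (i)--(ii) hold for $s_i=s_i(1,1)$.
So $\Line$ returns every $\Delta^2E/r^p$, $p\in\Int1K$, modulo~$1$,
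with an error of at most $\Gamma r^{-2}\le1/(4r)$. Since
$|\Delta^2E|\le r^{K-1}/4$, Proposition~\ref{prop:join} with $J=K$
shows that $\Join_r$ recovers $\Delta^2E$ exactly.
\end{proof}

The redundancy here is less than $4t+1$, whereas
Proposition~\ref{prop:distance} shows that~$2t$ is necessary.

\section{Arbitrary radices}
\label{sec:anyradix}

In a small radix, only short lines can be decoded. Decoding them will
not remove all the errors, but it will confine the remaining ones to a
few blocks of consecutive digits. Each block can then be regarded as
one digit in a larger radix, where longer lines are affordable. The
use of two families of lines, and of component codes of growing length,
goes back to the product codes of Elias~\cite{Elias}; regarding a block
as one symbol of the next code is the principle of
concatenation~\cite{Forney}.

\subsection{Enlarging the radix}
\label{sec:step}

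Let~$K$ and~$\tau$ satisfy~\eqref{eq:Ktau}, and let $R$, $N$, and~$x$
be integers such that
\begin{equation}
\label{eq:stepconditions}
R\ge K^{13K}\;,\qquad N\ge1\;,\qquad|x|\le R^{NK-3}\;.
\end{equation}
Suppose that~$x$ is known modulo
\begin{equation}
\label{eq:stepmodulus}
\bigl((R^N-1)(R^{N+1}-1)\bigr)^{2\tau+1}\;.
\end{equation}
We can then compute the values~\eqref{eq:s} both for $M=N$ and for
$M=N+1$. The procedure in Figure~\ref{fig:step} decodes all the
$N$-lines, subtracts its estimates, and decodes what is left along the
$(N{+}1)$-lines. It does not need to know on which lines it has
succeeded.

\begin{figure}[hbt]
\centering
\begin{algo}
\textbf{Input:} the residue of~$x$ modulo~\eqref{eq:stepmodulus}.

\textbf{Output:} an integer~$\hat x$.

\medskip
Let $\eta\leftarrow R^{-2}$.
\begin{enumerate}
\item
For each $j\in\Int1N$, let
\[
(\varphi_{j+\ell N})_{\ell=0}^{K-1}\leftarrow
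\Line\bigl((s_i(N,j))_i,\;\eta\bigr)\;.
\]
For $p>NK$, let $\varphi_p\leftarrow0$.
\item
For each $j\in\Int1{N+1}$, write $p_\ell=j+\ell(N+1)$ and let
\[
(\zeta_{p_\ell})_{\ell=0}^{K-1}\leftarrow
\Line\Bigl(\Bigl(\Delta^2s_i(N{+}1,j)
-\sum_{\ell=0}^{K-1}\ell^i\varphi_{p_\ell}\Bigr)_i,\;\Gamma\eta\Bigr)\;.
\]
\item
Let $\psi_p\leftarrow\zeta_p+\Delta^2\varphi_p$ for $p\in\Int1{NK-1}$,
and let $\hat x\leftarrow\Join_R(\psi_1,\ldots,\psi_{NK-1})$.
\end{enumerate}
\end{algo}
\caption{Passing from radix~$R$ to radix~$R^K$.}
\label{fig:step}
\end{figure}

\begin{proposition}
\label{prop:step}
Under conditions~\eqref{eq:Ktau} and~\eqref{eq:stepconditions}, the
integer $x'=\Delta^4x-\hat x$ satisfies
\[
|x'|<R^{NK}\qquad\textrm{and}\qquad
\wt_{R^K}(x')\le\frac{18K}{(\tau+1)^2}\,\wt_R(x)\;.
\]
\end{proposition}

\begin{proof}
Call an $N$-line \emph{heavy} if it contains more than~$\tau$ active
positions of~$x$. By Proposition~\ref{prop:active}, the number~$h$ of
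heavy lines satisfies
\begin{equation}
\label{eq:heavy}
h\le\frac{2\,\wt_R(x)}{\tau+1}\;.
\end{equation}
Call an integer (of any sign) \emph{suspect} if it is congruent
modulo~$N$ to the positions of a heavy line.

\emph{Step~1.}
On an $N$-line that is not heavy, conditions (i)--(ii) hold for
$\xi_\ell=x/R^{j+\ell N}$, the second of them by
Proposition~\ref{prop:syndrome}. Proposition~\ref{prop:line} then gives
\begin{equation}
\label{eq:firstpass}
\|\Delta^2x/R^p-\varphi_p\|\le\Gamma\eta
\end{equation}
for every $p\in\Int1{NK}$ that is not suspect. The same inequality
holds for all $p>NK$, since there $\varphi_p=0$ and $|x|/R^p\le\eta$.

\emph{Step~2.}
Consider an $(N{+}1)$-line $(p_\ell)_\ell$ that contains at most~$\tau$
suspect positions, and put
$\xi_\ell=\Delta^2x/R^{p_\ell}-\varphi_{p_\ell}$. With $\Gamma\eta$ in
the role of~$\eta$, condition~(i) follows from~\eqref{eq:firstpass},
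and condition~(ii) follows from Proposition~\ref{prop:syndrome} and
from $\Delta^2\le\Gamma$. By Proposition~\ref{prop:line}, every
position $p<NK$ on this line satisfies
\begin{equation}
\label{eq:secondpass}
\|\psi_p-\Delta^4x/R^p\|\le\Gamma^2\eta=K^{12K}R^{-2}\le\frac1{4R}\;.
\end{equation}

\emph{Step~3.}
We apply Proposition~\ref{prop:join} with $J=NK$ and $X=\Delta^4x$,
noting that $|X|\le K^{4K}R^{J-3}\le R^{J-1}/4$. It yields
$x'=\sum_{p=0}^{NK-1}c_pR^p$ with $|c_p|<R$, and in particular
$|x'|<R^{NK}$. Grouping the terms, we obtain an expansion in
radix~$R^K$:
\[
x'=\sum_{a=0}^{N-1}d_a(R^K)^a\;,\qquad
d_a=\sum_{u=0}^{K-1}c_{aK+u}R^u\;,\qquad|d_a|<R^K\;.
\]

It remains to count the nonzero digits. If $d_a\ne0$, then there is an
inaccurate position $p\in\Int{aK}{(a+1)K}$. By~\eqref{eq:secondpass},
the $(N{+}1)$-line through~$p$ contains at least $\tau+1$ suspect
positions. Each position on that line has the form $p+u(N+1)$ with
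$|u|<K$, and it is suspect if and only if $p+u$ is. Hence the interval
\[
I_a=\Int{(a-1)K+1}{(a+2)K}
\]
contains at least $\tau+1$ suspect integers. The union of
$I_0,\ldots,I_{N-1}$ is an interval of $(N+2)K\le3NK$ integers, of
which at most $3Kh$ are suspect, and no integer belongs to more than
three of the intervals~$I_a$. So at most $9Kh/(\tau+1)$ of the
digits~$d_a$ are nonzero, and~\eqref{eq:heavy} completes the proof.
\end{proof}

The new word has~$K$ times fewer digits. Thus, when~$\tau$ is
proportional to~$K$, the fraction of erroneous digits grows by at most
a constant factor.

\subsection{Recursive coding scheme}
\label{sec:recursive}

The scheme is specified by positive integers $m$, $q$, $K$, and~$B$.
Its length is $n=BK^{2^m-1}$, and we require that
\begin{equation}
\label{eq:conditions}
K\ge4\;,\qquad3\le q\le K\;,\qquad B\ge13K\log_rn\;.
\end{equation}
For $i\in\Int0m$, define
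\[
K_i=K^{2^i}\;,\qquad B_i=BK^{2^i-1}\;,\qquad R_i=r^{B_i}\;,\qquad
\tau_i=\lfloor K_i/q\rfloor\;,\qquad\Delta_i=(K_i-1)!\;.
\]
Then $B_m=n$, and for $i<m$ we have $B_{i+1}=B_iK_i$ and
$R_{i+1}=R_i^{K_i}$. The generator is
\begin{equation}
\label{eq:generator}
A=\prod_{i=0}^{m-1}
\Bigl(\bigl(r^{n/K_i+B_i}-1\bigr)
      \bigl(r^{n/K_i+2B_i}-1\bigr)\Bigr)^{2\tau_i+1}\;.
\end{equation}
Its $i$th factor is the modulus~\eqref{eq:stepmodulus} for the
parameters $R_i$, $K_i$, $\tau_i$, and
\[
N_i=\frac{n}{B_{i+1}}+1\;.
\]
The decoder, shown in Figure~\ref{fig:decoder}, enlarges the radix~$m$
times and then retraces its steps.

\begin{figure}[hbt]
\centering
\begin{algo}
\textbf{Input:} the syndrome $\sigma_0=E\bmod A$.

\textbf{Output:} the error~$E$.

\begin{enumerate}
\item
For $i=0,1,\ldots,m-1$:
\begin{itemize}
\item
let $\hat x_i$ be the output of Figure~\ref{fig:step}, with the
parameters $(R_i,K_i,\tau_i,N_i)$, on the residue of~$\sigma_i$ modulo
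the $i$th factor of~\eqref{eq:generator};
\item
let $\sigma_{i+1}\leftarrow(\Delta_i^4\sigma_i-\hat x_i)\bmod A$.
\end{itemize}
\item
Let $w_m\leftarrow0$. For $i=m-1,\ldots,1,0$, let
$w_i\leftarrow(w_{i+1}+\hat x_i)/\Delta_i^4$.
\item
Return~$w_0$.
\end{enumerate}
\end{algo}
\caption{Decoding mapping for the generator~\eqref{eq:generator}.}
\label{fig:decoder}
\end{figure}

\begin{theorem}
\label{thm:recursive}
Under conditions~\eqref{eq:conditions}, the
generator~\eqref{eq:generator} satisfies $\log_rA\le15mn/q$, and it
efficiently corrects
\[
t=\left\lfloor\frac{n}{B\,(18q^2)^m}\right\rfloor
\]
errors at length $n+B$ (and so at every smaller length).
\end{theorem}

\begin{proof}
Since $K_i\ge q\ge3$, we have $\tau_i\ge1$ and
$2\tau_i+1\le3K_i/q\le K_i$; thus~\eqref{eq:Ktau} holds at every level.
Using $B_iK_i\le n$ for $i<m$, we get
\[
\log_rA\le\sum_{i=0}^{m-1}\frac{3K_i}{q}
\Bigl(\frac{2n}{K_i}+3B_i\Bigr)\le\frac{15mn}{q}\;.
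\]

Let $|E|<r^{n+B}$ and $\wt_r(E)\le t$. Define $x_0=E$ and
$x_{i+1}=\Delta_i^4x_i-\hat x_i$, so that $\sigma_i=x_i\bmod A$. We
check that Proposition~\ref{prop:step} applies to~$x_i$ for every
$i<m$. First, by~\eqref{eq:conditions},
\[
R_i=r^{BK_i/K}\ge n^{13K_i}\ge K_i^{13K_i}\;.
\]
Secondly, suppose that $|x_i|<r^{n+B_i}$, which is true for $i=0$. As
$N_iK_i-3=n/B_i+K_i-3\ge n/B_i+1$, we have $|x_i|\le R_i^{N_iK_i-3}$.
The proposition therefore applies, and it gives
$|x_{i+1}|<R_i^{N_iK_i}=r^{n+B_{i+1}}$, which continues the induction.

Grouping the terms of~\eqref{eq:expansion} in blocks of~$B$ shows that
$\wt_{R_0}(x_0)\le t$. Since $\tau_i+1>K_i/q$ and
$\prod_{i<m}K_i=n/B$, Proposition~\ref{prop:step} yields
\[
\wt_{R_m}(x_m)
\le\frac{n}{B\,(18q^2)^m}\prod_{i=0}^{m-1}\frac{18K_i}{(\tau_i+1)^2}
<\frac{n}{B\,(18q^2)^m}\prod_{i=0}^{m-1}\frac{18q^2}{K_i}=1\;.
\]
Hence $x_m=0$. It follows that $w_i=x_i$ for all~$i$, and the decoder
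returns~$E$.

Finally, there are $m\le\log n$ levels, and level~$i$ calls Babai's
algorithm $(2N_i+1)K_i=O(n)$ times, in dimension less than~$n$. The
input to each level is a residue modulo~$A$, and the level makes only
two passes of $\Line$. All the numbers involved thus have length
polynomial in $n\log r$, with a polynomial that does not depend on the
parameters, and the same holds for the running time.
\end{proof}

\begin{example}
\label{ex:twolevels}
For $r=2$ and $m=2$, the length is $n=BK^3$ and
\[
A=\Bigl(\bigl(2^{BK^2+B}-1\bigr)\bigl(2^{BK^2+2B}-1\bigr)
  \Bigr)^{2\lfloor K/q\rfloor+1}
  \Bigl(\bigl(2^{2BK}-1\bigr)\bigl(2^{3BK}-1\bigr)
  \Bigr)^{2\lfloor K^2/q\rfloor+1}\;.
\]
Fix~$q$, let~$K$ grow, and take $B=\Theta(K\log K)$ subject
to~\eqref{eq:conditions}. The rate is at least $1-30/q$, and
$\Omega((n/\log n)^{3/4})$ errors are corrected. So two levels already
go well beyond~$\sqrt n$.\qed
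\end{example}

\subsection{Choice of parameters}
\label{sec:parameters}

We now let the length and the rate be arbitrary, and select the number
of levels accordingly.

\begin{theorem}
\label{thm:main}
In each of the following cases, for all sufficiently large~$n$, one can
efficiently compute a generator~$A$ with $\log_rA\le\rho n$ that
efficiently corrects~$t$ errors at length~$n$. The respective code has
minimum distance at least $2t+1$.
\begin{itemize}
\item[(a)]
The radix $r\ge2$ is arbitrary, $(\log n)^{-1/2}\le\rho<1$, and
\[
t=\left\lfloor
\frac{n}{(\log n)^{24+2\log((\log\log n)/\rho)}}
\right\rfloor\;.
\]
Here the threshold on~$n$ is an absolute constant.
\item[(b)]
The radix $r\ge2$ is arbitrary, $t=\lfloor n^{1-\beta}\rfloor$ for any
fixed $\beta\in(0,1)$, and $\rho=n^{-\alpha}$, where $\alpha>0$ depends
only on~$\beta$.
\item[(c)]
The values $\gamma>0$ and $\rho\in(0,1)$ are fixed,
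$\log r\ge n^\gamma$, and $t=\lfloor\delta n\rfloor$, where $\delta>0$
depends only on~$\gamma$ and~$\rho$.
\end{itemize}
\end{theorem}

\begin{proof}
For positive integers~$m$ and~$B$, to be chosen in each case, put
\[
\kappa=(n/B)^{1/(2^m-1)}\;,\qquad K=\lceil\kappa\rceil\;,\qquad
q=\lceil45m/\rho\rceil\;,
\]
and suppose that
\begin{equation}
\label{eq:choice}
\kappa\ge\max\{2^m,q\}\qquad\textrm{and}\qquad
B\ge26\kappa\log_r(3n)\;.
\end{equation}
Then $n^*=BK^{2^m-1}$ satisfies
$n\le n^*\le n(1+1/\kappa)^{2^m}\le3n$, and
conditions~\eqref{eq:conditions} hold with~$n^*$ in place of~$n$.
Theorem~\ref{thm:recursive} gives a generator of redundancy at most
$45mn/q\le\rho n$ that corrects at least
\begin{equation}
\label{eq:t}
\left\lfloor\frac{n}{B\,(18q^2)^m}\right\rfloor
\end{equation}
errors at length $n+1$. The claim on the distance then follows from
Proposition~\ref{prop:distance}. It remains to choose~$m$ and~$B$.
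Write $L=\log n$.

\emph{Case (a).}
Let $B=\lceil L^8\rceil$, and let~$m$ be the largest positive integer
such that $n^{1/(2^m-1)}\ge L^2$. For large~$n$ we have $2^m\le L$,
so that $m\le\log L$ and $q\le(46\log L)/\rho\le L$. Also,
$B\le\sqrt n$ implies $\kappa\ge L$. By the maximality of~$m$ and the
inequality $2^{m+1}-1\le3(2^m-1)$, we have $\kappa<L^6$.
Thus~\eqref{eq:choice} holds for large~$n$. Since
$\log(18\cdot46^2)<15.3$,
\[
B\,(18q^2)^m\le2L^8\cdot L^{\log(18q^2)}
\le L^{24+2\log((\log L)/\rho)}\;.
\]

\emph{Case (b).}
Fix~$m$ with $2^{-m}\le\beta/3$, and then fix $\alpha\in(0,2^{-m})$
with $2m\alpha\le\beta/3$. Let $B=\lceil n^{2^{-m}}L^2\rceil$. Then
$n^{2^{-m}}/(2L^2)\le\kappa\le n^{2^{-m}}$ and $q=O(n^\alpha)$,
so~\eqref{eq:choice} holds for large~$n$. The value~\eqref{eq:t} is
$\Omega(n^{1-2\beta/3}/L^2)$, which exceeds $n^{1-\beta}$ for
large~$n$.

\emph{Case (c).}
Fix~$m$ with $2^m-1\ge2/\gamma$, and let $B=1$. Now~$m$ and~$q$ are
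constants, while~$\kappa$ tends to infinity and is at most
$n^{\gamma/2}$. Since $\log_r(3n)\le n^{-\gamma}\log(3n)$,
conditions~\eqref{eq:choice} hold for large~$n$, and we can take
$\delta=(18q^2)^{-m}$.
\end{proof}

Setting $\rho=1/\log\log n$ in part~(a) gives codes of rate
$1-o(1)$ that correct
$\lfloor n/(\log n)^{24+4\log\log\log n}\rfloor$ errors, as stated in
Section~\ref{sec:introduction}. For comparison, by
Proposition~\ref{prop:distance}, no generator of redundancy~$\rho n$
corrects more than $\rho n/2+1$ errors. Hence part~(c) is optimal up to
a constant factor, and part~(a) is optimal up to a factor of
$(\log n)^{O(\log((\log\log n)/\rho))}$. The latter factor arises
because each of the roughly $\log\log n$ levels may increase the
density of the errors. Whether it can be reduced to a constant for a
fixed radix, with polynomial-time construction and decoding, is left
open.

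\appendices
\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:distance}]
Suppose that~$x$ is a nonzero multiple of~$A$ with $|x|<r^n$ and
$\wt_r(x)\le2t$. In a shortest expansion of~$x$, the terms of index at
least~$n$ add up to a multiple of~$r^n$ of absolute value less
than~$2r^n$. They can therefore be deleted or replaced by a single term
$\pm r^n$. Dividing the terms into two groups of at most~$t$, we get
$x=E_1-E_2$, where $\wt_r(E_i)\le t$ and $|E_i|<2r^n\le r^{n+1}$. The
distinct errors~$E_1$ and~$E_2$ have the same syndrome, so~$A$ does not
correct~$t$ errors at length $n+1$.

For the second claim, suppose that $A<r^{2t}\le r^n$. Then
$E_1=A\bmod r^t$ and $E_2=E_1-A$ are distinct, have weight at most~$t$
and absolute value less than~$r^n$, and share the same syndrome.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:active}]
Let $x=\sum_je_jR^j$ be a shortest expansion, and put $e_{-1}=0$. If
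$e_{p-1}=e_{p-2}=0$, then $x/R^p$ is congruent modulo~$1$ to
$\sum_{j\le p-3}e_jR^{j-p}$, whose absolute value is less
than~$R^{-2}$. So every active position equals $j+1$ or $j+2$ for
some~$j$ with $e_j\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:join}]
For $p\in\Int0J$, write $\psi_p=X/R^p-u_p+\theta_p$, where $u_p\in\Z$
and $|\theta_p|\le1/2$. At the two ends we have $u_0=X$, $\theta_0=0$,
$u_J=0$, and $|\theta_J|=|X|/R^J\le1/(4R)$. Let
$c_p=-\round{R\theta_{p+1}-\theta_p}$. Then
\[
\round{R\psi_{p+1}-\psi_p}=u_p-Ru_{p+1}-c_p\;.
\]
When we multiply by~$R^p$ and sum over $p\in\Int0{J-1}$, the
terms~$u_p$ telescope to $u_0-R^Ju_J=X$, which gives the stated
identity. We always have $|c_p|\le R/2+1<R$. If neither~$p$ nor $p+1$
is inaccurate, then $|R\theta_{p+1}-\theta_p|\le1/4+1/(4R)<1/2$, and
so $c_p=0$.
\end{proof}

\end{document}
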